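\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the deviation principles for Mandelbrot cascades with exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Consider the Mandelbrot cascade generated on the $r$-ary tree by a nonnegative weight $W$ of mean $1$, and write $Z_r^n$ for its total mass at height $n\le\infty$. When $W$ has an exponential or lighter tail, Klein, Lagnoux and Petit obtained moderate, large and very large deviation principles for $Z_r^n$ as $r\to\infty$. We give a short proof of all these results under the same hypothesis. It rests on one observation: for a norm built from weighted sums of independent copies, a generation of the cascade acts as a contraction, even on moments of order proportional to $r$. The infinite tree is then exponentially close to the finite ones, and no combinatorial estimate is needed.\\

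\noindent\textbf{Keywords:} Mandelbrot cascades; large deviations; moment bounds; contraction; exponential approximation.\\

\noindent\textbf{AMS MSC 2020:} 60F10; 60G42; 60J80.
\end{abstract}

\tableofcontents

\section{Introduction}

Multiplicative cascades go back to Mandelbrot's work on turbulence \cite{Man}. Fix an integer $r\ge2$ and a random variable $W\ge0$ with $\E[W]=1$. Attach an independent copy $W_u$ of $W$ to each nonempty finite word $u$ on the alphabet $\{1,\dots,r\}$. The total mass of the cascade at height $n$ is given by $Z_r^0:=1$ and
\[
Z_r^n:=\frac1{r^n}\sum_{1\le i_1,\dots,i_n\le r}W_{i_1}W_{i_1i_2}\cdots W_{i_1\cdots i_n}.
\]
This nonnegative martingale has an almost sure limit $Z_r^\infty$, and $\E[Z_r^\infty]\le1$. If $Z_{r,u}^n$ denotes the same quantity for the subtree rooted at $u$, then
\begin{equation}\label{eq:rec}
Z_r^n=\frac1r\sum_{i=1}^rW_iZ_{r,i}^{n-1}\qquad(1\le n\le\infty),
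\end{equation}
where $\infty-1=\infty$ and the $2r$ variables on the right are independent.

For fixed $r$, Kahane and Peyri\`ere \cite{KP} determined when $Z_r^\infty$ is nondegenerate and which of its moments are finite. The fixed point equation \eqref{eq:rec} with $n=\infty$ was then analyzed by Durrett and Liggett \cite{DL} and by Guivarc'h \cite{Gui}.

The study of the limit $r\to\infty$ is due to Liu, Rio and Rouault \cite{LR,LRR}. Put
\[
\Lambda(t):=\log\E[e^{tW}]\qquad\text{and}\qquad\Lambda^*(s):=\sup_{t\in\R}\,[ts-\Lambda(t)].
\]
They showed that, for light tails, the first generation alone governs the large deviation principle (LDP).

\begin{thm}[light tails \cite{LR,LRR}]\label{th:light}
Suppose that $n\in\N^*$ and $\Lambda$ is finite on $\R$, or that $n=\infty$ and $W$ is bounded. Then $(Z_r^n)_r$ obeys the LDP with speed $r$ and rate function $\Lambda^*$.
\end{thm}

For exponential tails, deeper generations contribute as well, and $Z_r^n$ has no exponential moment once $n\ge2$. Klein, Lagnoux and Petit \cite{KLP} treated this case in three regimes of deviations, for finite and infinite trees (Theorems \ref{th:finite} and \ref{th:infinite} below). Theirs is the only earlier proof we know of. In the finite tree it runs one induction per regime, each time counting the atypical subtrees. In the infinite tree it bounds $\E[(Z_r^\infty)^h]$ through a multinomial recursion, with separate inductions for small and large $h$. It then identifies the rate function through a fixed point equation and a continuation argument.

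The purpose of this note is to prove the same theorems more simply. We bound the increments $Z_r^{n+1}-Z_r^n$ instead of the mass itself. In a suitable strengthening of the $L^h$ norm, each generation shrinks the increment by a factor at most
\[
\frac1r\bigl\|(W_1^2+\dots+W_r^2)^{1/2}\bigr\|_h .
\]
If $W$ has tail exponent $c$ and $h\sim\eta r$, this factor is at most $\eta/(ce)+o(1)$. The resulting geometric bound (Proposition \ref{prop:main}) has four uses. It reduces all moderate deviations to the case $n=1$. It controls the error term in the large deviations of the finite tree. It makes the finite trees exponentially good approximations of the infinite one. Finally, it yields the sharp constant $ce$ in the very large deviations.

Several ingredients come from earlier work. From \cite{KLP} we keep the use of Markov's inequality with moments of order proportional to $r$, and the events behind the lower bounds: one large weight, or a ray of large weights. Truncation and exponential approximation were applied to light-tailed cascades in \cite{LRR}, and treating the few large summands separately is classical for heavy tails \cite{Nag}. Contraction arguments for equations such as \eqref{eq:rec} are due to R\"osler \cite{Ros}. Controlling martingale increments by the squared weights is also a known idea \cite{AK,AIPR,HQW}. In those papers the tree and the exponent are fixed, and the tools are inequalities of Burkholder type, whose constants depend on the exponent. Here the exponent grows with $r$, and our norm is chosen so that the contraction step involves no such constant.

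Section \ref{sec:main} states the theorems. Section \ref{sec:finite} contains the moment bound and the proofs for the finite tree, and Section \ref{sec:infinite} handles the infinite tree. The only outside results we use are the textbook facts stated in Appendix \ref{app}.

\section{Main results}\label{sec:main}

Our standing hypothesis is that of \cite{KLP}: for some $c\in(0,\infty]$,
\begin{equation}\label{eq:tail}
\lim_{x\to\infty}\frac1x\log\Prob(W\ge x)=-c.
\end{equation}
We use the conventions $\infty\cdot0=0$, $\inf\emptyset=\infty$ and $\eta/\infty=0$. By \eqref{eq:tail}, $\Lambda(t)$ is finite for $t<c$ and infinite for $t>c$. Hence, by monotone convergence at $t=c$,
\begin{equation}\label{eq:dual}
\Lambda^*(s)=\sup_{t<c}\,[ts-\Lambda(t)].
\end{equation}
When $c<\infty$, subtracting two tails also gives
\begin{equation}\label{eq:window}
\lim_{x\to\infty}\frac1x\log\Prob\bigl(x\le W<(1+\varepsilon)x\bigr)=-c\qquad(\varepsilon>0).
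\end{equation}

Let $J(a):=a^2/(2\Var(W))$; if $W$ is constant, this means $J(0)=0$ and $J=\infty$ elsewhere. Let $I^1:=\Lambda^*$ and, for $n\ge2$ and $a\in\R$,
\begin{equation}\label{eq:In}
I^n(a):=\inf\bigl\{cw+I^{n-1}(z)+\Lambda^*(s)\ ;\ w,z,s\ge0,\ wz+s=a\bigr\}.
\end{equation}

\begin{thm}[finite tree \cite{KLP}]\label{th:finite}
Let $n\in\N^*$.
\begin{enumerate}
\item\label{fMD} \emph{Moderate deviations.} If $0<\alpha<1/2$, then $(r^\alpha(Z_r^n-1))_r$ obeys the LDP with speed $r^{1-2\alpha}$ and rate function $J$.
\item\label{fLD} \emph{Large deviations.} $(Z_r^n)_r$ obeys the LDP with speed $r$ and good rate function $I^n$.
\item\label{fVL} \emph{Very large deviations.} If $\alpha>0$, then $(r^{-\alpha}Z_r^n)_r$ obeys the LDP with speed $r^{1+\alpha/n}$. The rate function equals $cna^{1/n}$ for $a\ge0$ and $\infty$ for $a<0$.
\end{enumerate}
\end{thm}

Choosing $(w,z,s)=(0,1,a)$ in \eqref{eq:In} shows inductively that $I^n\le\Lambda^*$ and $I^n(1)=0$. In particular $I^2\le I^1$. As \eqref{eq:In} is monotone in $I^{n-1}$, the sequence $(I^n)_n$ is nonincreasing, and we set
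\[
I^\infty:=\lim_{n\to\infty}I^n=\inf_{n\ge1}I^n .
\]

\begin{thm}[infinite tree \cite{KLP}]\label{th:infinite}\leavevmode
\begin{enumerate}
\item\label{iMD} \emph{Moderate deviations.} If $0<\alpha<1/2$, then $(r^\alpha(Z_r^\infty-1))_r$ obeys the LDP with speed $r^{1-2\alpha}$ and rate function $J$.
\item\label{iLD} \emph{Large deviations.} $(Z_r^\infty)_r$ obeys the LDP with speed $r$ and good rate function $I^\infty$.
\item\label{iVL} \emph{Very large deviations.} If $\alpha>0$, then $(r^{-\alpha}Z_r^\infty)_r$ obeys the LDP with speed $r\log r$. The rate function equals $c\alpha e$ for $a>0$, $0$ for $a=0$, and $\infty$ for $a<0$.
\end{enumerate}
\end{thm}

If $c=\infty$, only $w=0$ contributes to \eqref{eq:In}. Then $I^n=\Lambda^*$ for all $n\le\infty$, and Theorem \ref{th:light} is recovered.

The rate function in Theorem \ref{th:infinite}, item \ref{iVL}, is constant on $(0,\infty)$. The lower bound on open sets therefore does not follow by subtracting tails, as in the appendix of \cite{KLP}. Section \ref{sec:iVL} includes the additional step.

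\section{Finite tree}\label{sec:finite}

\subsection{Upper bounds for the moments of \texorpdfstring{$Z_r^n$}{Zrn}}

We write $\|X\|_h:=\E[|X|^h]^{1/h}$, and $|a|$ for the Euclidean norm of a vector $a$. Since $x^he^{-\lambda x}$ is maximal on $\R_+$ at $x=h/\lambda$,
\begin{equation}\label{eq:momexp}
\|X\|_h\le\frac h{e\lambda}\,\E\bigl[e^{\lambda|X|}\bigr]^{1/h}\qquad(h,\lambda>0).
\end{equation}
We split the first generation into small and big weights:
\begin{equation}\label{eq:split}
W_i':=W_i\one_{W_i\le r^{1/4}},\quad W_i'':=W_i-W_i',\quad
S_r:=\frac1r\sum_{i=1}^rW_i',\quad B_r:=\frac1r\sum_{i=1}^rW_i''.
\end{equation}
For $t<c$, any choice of $t'\in(t,c)$ gives
\begin{equation}\label{eq:big}
\E\bigl[e^{tW}\one_{W>r^{1/4}}\bigr]\le e^{\Lambda(t')-(t'-t)r^{1/4}}=o(1/r).
\end{equation}

For a real number $h\ge2$ and a random variable $X$ with independent copies $X_1,X_2,\dots$, define
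\[
N_h(X):=\sup\Bigl\{\Bigl\|\sum_{j=1}^ka_jX_j\Bigr\|_h\ ;\ k\ge1,\ a\in\R^k,\ |a|=1\Bigr\}.
\]
Clearly $\|X\|_h\le N_h(X)$. Minkowski's inequality gives $N_h(X+Y)\le N_h(X)+N_h(Y)$. Fatou's lemma gives $N_h(X)\le\liminf_nN_h(X^{(n)})$ whenever $X^{(n)}\to X$ almost surely.

\begin{lem}\label{lem:contraction}
Let $X_1,\dots,X_r$ be independent copies of $X$, where $N_h(X)<\infty$, and let $A=(A_1,\dots,A_r)$ be a random vector independent of them. Then
\[
N_h\Bigl(\sum_{i=1}^rA_iX_i\Bigr)\le\bigl\||A|\bigr\|_h\,N_h(X).
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:contraction}]
Let $(A^j,X_1^j,\dots,X_r^j)$, $j\le k$, be independent copies of $(A,X_1,\dots,X_r)$, and let $a\in\R^k$ be a unit vector. Given the $A^j$, the sum $\sum_{j,i}a_jA_i^jX_i^j$ is a linear combination of independent copies of $X$. Therefore
\[
\E\Bigl[\Bigl|\sum_{j,i}a_jA^j_iX^j_i\Bigr|^h\Bigr]
\le N_h(X)^h\,\E\Bigl[\Bigl(\sum_ja_j^2|A^j|^2\Bigr)^{h/2}\Bigr]
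\le N_h(X)^h\,\E[|A|^h].
\]
The last step uses $\sum_ja_j^2=1$ and the convexity of $x\mapsto x^{h/2}$.
\end{proof}

\begin{prop}\label{prop:main}
Let $h=h_r\ge2$ satisfy $h/r\to\eta\in[0,ce)$. There are a constant $C$ and numbers $\rho_r$ with $\limsup_r\rho_r\le\eta/(ce)$ such that, for all large $r$, all $m\in\N$ and all $m\le n\le\infty$,
\[
N_h(Z_r^n-Z_r^m)\le C\rho_r^m\sqrt{h/r}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $A:=(W_1,\dots,W_r)/r$ and $\rho_r:=\||A|\|_h$.

\medskip
\emph{The contraction factor} --- By \eqref{eq:split}, $|A|\le r^{-1/4}+B_r$. For $0<t<c$, \eqref{eq:big} gives $\E[e^{trB_r}]\le(1+o(1/r))^r\to1$. So \eqref{eq:momexp} with $\lambda=tr$ yields
\[
\rho_r\le r^{-1/4}+\frac h{etr}\,(1+o(1)).
\]
Letting $r\to\infty$ and then $t\uparrow c$, we get $\limsup_r\rho_r\le\eta/(ce)<1$.

\medskip
\emph{The first increment} --- The function $\psi(t):=\Lambda(t)-t$ is smooth near $0$, and $\psi(0)=\psi'(0)=0$. Hence there are $K,t_0>0$ with $\psi(t)\le Kt^2$ for $|t|\le t_0$. Fix $\varepsilon>0$ such that $\varepsilon\sqrt{h/r}\le t_0$ for all $r$, and put $\lambda:=\varepsilon\sqrt{hr}$, so that $\lambda/r\le t_0$. If $X$ is a linear combination of independent copies of $Z_r^1-1$ with unit coefficient vector $a$, then
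\[
\log\E[e^{\pm\lambda X}]=r\sum_j\psi(\pm\lambda a_j/r)\le K\lambda^2/r=K\varepsilon^2h .
\]
Thus $\E[e^{\lambda|X|}]\le2e^{K\varepsilon^2h}$, and \eqref{eq:momexp} gives $N_h(Z_r^1-Z_r^0)\le C_0\sqrt{h/r}$ with $C_0:=e^{K\varepsilon^2}/\varepsilon$.

\medskip
\emph{Iteration} --- By \eqref{eq:rec}, $Z_r^{k+1}-Z_r^k=\sum_iA_i(Z_{r,i}^k-Z_{r,i}^{k-1})$ for $k\ge1$. Lemma \ref{lem:contraction} then gives
\[
N_h(Z_r^{k+1}-Z_r^k)\le C_0\rho_r^k\sqrt{h/r}\qquad(k\ge0).
\]
Sum over $m\le k<n$, using Fatou's lemma if $n=\infty$. The claim follows because $1/(1-\rho_r)$ is bounded for large $r$.
\end{proof}

Taking $h=2$ and $m=0$ shows that
\begin{equation}\label{eq:lln}
Z_r^n\xrightarrow[r\to\infty]{}1\quad\text{in probability}\qquad(n\le\infty).
\end{equation}
Taking $h=\eta r$, we obtain the first bound below. The second follows from its case $m=0$ and Markov's inequality, after enlarging $C$.

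\begin{cor}\label{cor:moments}
For each $\eta\in(0,ce)$ there are $C<\infty$ and $\theta\in(0,1)$ such that, for all large $r$, all $m\in\N$, all $m\le n\le\infty$ and all $x>0$,
\[
N_{\eta r}(Z_r^n-Z_r^m)\le C\theta^m\qquad\text{and}\qquad\Prob(Z_r^n\ge x)\le(C/x)^{\eta r}.
\]
In particular, $(Z_r^n)_r$ is exponentially tight at speed $r$.
\end{cor}

\subsection{Proof of Theorem \ref{th:finite}, item \ref{fMD} (moderate deviations)}\label{sec:fMD}

Apply Proposition \ref{prop:main} with $h=r^{1-2\alpha}$ and $m=1$. Here $\eta=0$, so $\rho_r\to0$, and $\sqrt{h/r}=r^{-\alpha}$. By Markov's inequality, for every $\delta>0$,
\[
\frac1h\log\Prob\bigl(r^\alpha|Z_r^n-Z_r^1|>\delta\bigr)\le\log\frac{C\rho_r}\delta\xrightarrow[r\to\infty]{}-\infty .
\]
So $r^\alpha(Z_r^n-1)$ is exponentially equivalent to $r^\alpha(Z_r^1-1)$, and the result follows from (A1) and (A2).

\subsection{Proof of Theorem \ref{th:finite}, item \ref{fLD} (large deviations)}

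The case $n=1$ is Cram\'er's theorem (A1). Let $n\ge2$, assume the result for $n-1$, and write $Y_i:=Z_{r,i}^{n-1}$. The function
\[
G(w,z,s):=cw+I^{n-1}(z)+\Lambda^*(s)
\]
has compact level sets in $\R_+^3$. The level sets of $I^n$ are their images under $(w,z,s)\mapsto wz+s$, so $I^n$ is a good rate function.

\medskip
\emph{Lower bound} --- Let $O\subset\R$ be open, and let $(w,z,s)\in\R_+^3$ satisfy $wz+s\in O$ and $G(w,z,s)<\infty$. By \eqref{eq:rec}, if $\delta>0$ is small enough, then $Z_r^n\in O$ on the intersection of the four independent events
\[
\Bigl\{\Bigl|\frac{W_1}r-w\Bigr|<\delta\Bigr\},\quad
\{|Y_1-z|<\delta\},\quad
\Bigl\{\Bigl|\frac1r\sum_{i=2}^rW_i-s\Bigr|<\delta\Bigr\},\quad
\Bigl\{\max_{2\le i\le r}|Y_i-1|<\delta\Bigr\}.
\]
The first has probability at least $e^{-rcw-o(r)}$: this is trivial if $w=0$, and follows from \eqref{eq:window} otherwise. The second has probability at least $e^{-rI^{n-1}(z)-o(r)}$ by induction, and the third at least $e^{-r\Lambda^*(s)-o(r)}$ by Cram\'er's theorem. The fourth has probability $(1-o(1))^{r-1}=e^{-o(r)}$ by \eqref{eq:lln}. Multiplying, and optimizing over $(w,z,s)$, we get
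\[
\liminf_{r\to\infty}\frac1r\log\Prob(Z_r^n\in O)\ge-\inf_OI^n .
\]

\medskip
\emph{Upper bound} --- Set $M_r:=\max_iY_i$ and $R_r:=\frac1r\sum_iW_i'(Y_i-1)$. By \eqref{eq:rec} and \eqref{eq:split}, $Z_r^n-R_r=S_r+\frac1r\sum_iW_i''Y_i$, whence
\begin{equation}\label{eq:sandwich}
S_r\le Z_r^n-R_r\le S_r+B_rM_r .
\end{equation}
The vector $(W_i'/r)_{i\le r}$ is independent of the $Y_i$ and has norm at most $r^{-1/4}$. For a fixed $\eta\in(0,ce)$, Lemma \ref{lem:contraction} and Corollary \ref{cor:moments} therefore give $\|R_r\|_{\eta r}\le Cr^{-1/4}$. By Markov's inequality,
\begin{equation}\label{eq:R}
\frac1r\log\Prob(|R_r|>\delta)\xrightarrow[r\to\infty]{}-\infty\qquad(\delta>0).
\end{equation}

Next consider $X_r:=(B_r,M_r,S_r)$. Let $x=(w,z,s)\in\R_+^3$ and $t,\tau<c$. Since $M_r$ is independent of $(B_r,S_r)$, a union bound for $M_r$ and Chernoff's bound for $(B_r,S_r)$ give
\[
\Prob(|X_r-x|\le\delta)\le r\,\Prob(|Y_1-z|\le\delta)\;e^{-r(\tau w+ts-(|\tau|+|t|)\delta)}\;\E\bigl[e^{\tau W_1''+tW_1'}\bigr]^r .
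\]
By \eqref{eq:big}, the last expectation tends to $e^{\Lambda(t)}$. The induction hypothesis and the lower semicontinuity of $I^{n-1}$ then yield
\[
\lim_{\delta\to0}\limsup_{r\to\infty}\frac1r\log\Prob(|X_r-x|\le\delta)\le-\bigl(\tau w+I^{n-1}(z)+ts-\Lambda(t)\bigr).
\]
By \eqref{eq:dual}, the infimum of the right side over $t,\tau<c$ is $-G(x)$. Moreover $(X_r)_r$ is exponentially tight, by Corollary \ref{cor:moments}, because $B_r+S_r=Z_r^1$ and $\Prob(M_r>L)\le r\Prob(Y_1>L)$. By (A3), $(X_r)_r$ satisfies the large deviation upper bound with rate function $G$.

Now let $F\subset\R$ be closed, and let $F^\delta$ be its closed $\delta$-neighborhood. If $Z_r^n\in F$ and $|R_r|\le\delta$, then \eqref{eq:sandwich} shows that $X_r$ lies in the closed set
\[
\bigl\{(w,z,s)\in\R_+^3\ ;\ uwz+s\in F^\delta\text{ for some }u\in[0,1]\bigr\}.
\]
On this set, $G(w,z,s)\ge G(uw,z,s)\ge\inf_{F^\delta}I^n$. Together with \eqref{eq:R}, this gives
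\[
\limsup_{r\to\infty}\frac1r\log\Prob(Z_r^n\in F)\le-\inf_{F^\delta}I^n .
\]
Since $I^n$ is good, the right side tends to $-\inf_FI^n$ as $\delta\to0$.

\subsection{Proof of Theorem \ref{th:finite}, item \ref{fVL} (very large deviations)}

We check the two hypotheses of Lemma \ref{lem:tails}; note that $r^{-\alpha}Z_r^n\to0$ in probability by \eqref{eq:lln}.

\medskip
\emph{Upper bound} --- Let $h\ge1$. Minkowski's inequality, applied to \eqref{eq:rec} conditionally on $W_1,\dots,W_r$, gives $\|Z_r^n\|_h\le\|Z_r^1\|_h\|Z_r^{n-1}\|_h$. Hence, by \eqref{eq:momexp}, for $0<t<c$,
\[
\E[(Z_r^n)^h]\le\E[(Z_r^1)^h]^n\le\Bigl(\frac h{etr}\Bigr)^{nh}e^{nr\Lambda(t)}.
\]
Let $a>0$ and $x:=ar^\alpha$. For large $r$, Markov's inequality with $h=trx^{1/n}$ gives
\[
\Prob(Z_r^n\ge x)\le\exp\bigl(-ntrx^{1/n}+nr\Lambda(t)\bigr).
\]
Letting $r\to\infty$ and then $t\uparrow c$, we obtain
\[
\limsup_{r\to\infty}\frac1{r^{1+\alpha/n}}\log\Prob(Z_r^n\ge ar^\alpha)\le-cna^{1/n}.
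\]

\medskip
\emph{Lower bound} --- We may assume $c<\infty$. Keeping a single ray in the definition of $Z_r^n$ and using \eqref{eq:tail},
\[
\Prob(Z_r^n\ge x)\ge\Prob(W\ge rx^{1/n})^n=\exp\bigl(-(cna^{1/n}+o(1))\,r^{1+\alpha/n}\bigr).
\]
For $b>a$, the upper bound shows that $\Prob(Z_r^n\ge br^\alpha)$ is negligible in comparison. So the same lower estimate holds for $\Prob(a\le r^{-\alpha}Z_r^n<b)$.

\section{Infinite tree}\label{sec:infinite}

Proposition \ref{prop:main} already covers $n=\infty$. To pass to the limit in the rate functions, we need one elementary property of $I^\infty$.

\subsection{About the function \texorpdfstring{$I^\infty$}{I-infinity}}

\begin{lem}\label{lem:lsc}
The function $I^\infty$ is lower semicontinuous.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:lsc}]
If $c=\infty$, then $I^\infty=\Lambda^*$. Assume $c<\infty$, and let $n\ge2$. Call $(w,z,s)\in\R_+^3$ admissible for $a$ if $wz+s=a$. Recall that $\Lambda^*\ge0$ is convex and vanishes at $1$.

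If $a\le1$, every admissible triple has $s\le a$, hence $\Lambda^*(s)\ge\Lambda^*(a)$. Since $I^n\le\Lambda^*$, we get $I^n=\Lambda^*$ on $(-\infty,1]$.

If $1\le a\le b$, we claim that
\[
I^n(a)\le I^n(b)\le I^n(a)+c(b-a).
\]
Write $a=1-u+ub$ with $u\in[0,1]$. If $(w,z,s)$ is admissible for $b$, then $(uw,z,1-u+us)$ is admissible for $a$ and, by convexity, costs no more in \eqref{eq:In}. If $(w,z,s)$ is admissible for $a$, then $(w,z,s+b-a)$ is admissible for $b$ and, by \eqref{eq:dual}, costs at most $c(b-a)$ more. This proves the claim.

Letting $n\to\infty$, we find that $I^\infty$ equals $\Lambda^*$ on $(-\infty,1]$ and is $c$-Lipschitz on $[1,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:infinite}, item \ref{iMD} (moderate deviations)}

The argument of Section \ref{sec:fMD} applies without change to $n=\infty$.

\subsection{Proof of Theorem \ref{th:infinite}, item \ref{iLD} (large deviations)}

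Fix $\eta\in(0,ce)$. By Corollary \ref{cor:moments} and Markov's inequality, for every $\delta>0$,
\[
\limsup_{r\to\infty}\frac1r\log\Prob(|Z_r^\infty-Z_r^m|>\delta)\le\eta\log\frac{C\theta^m}\delta\xrightarrow[m\to\infty]{}-\infty .
\]
The same corollary gives the exponential tightness of $(Z_r^\infty)_r$. By Theorem \ref{th:finite}, item \ref{fLD}, and (A4), $(Z_r^\infty)_r$ obeys the LDP with the good rate function
\[
a\longmapsto\sup_{\delta>0}\,\liminf_{m\to\infty}\,\inf_{|b-a|<\delta}I^m(b)
=\sup_{\delta>0}\,\inf_{|b-a|<\delta}I^\infty(b)=I^\infty(a).
\]
The first equality holds because $I^m$ decreases to $I^\infty$, and the second is Lemma \ref{lem:lsc}.

\subsection{Proof of Theorem \ref{th:infinite}, item \ref{iVL} (very large deviations)}\label{sec:iVL}

We use Lemma \ref{lem:tails} again; $r^{-\alpha}Z_r^\infty\to0$ in probability by \eqref{eq:lln}.

\medskip
\emph{Upper bound} --- Take $x=ar^\alpha$ in Corollary \ref{cor:moments}, let $r\to\infty$, and then let $\eta\uparrow ce$. For all $a,\alpha>0$, this gives
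\begin{equation}\label{eq:VLupper}
\limsup_{r\to\infty}\frac1{r\log r}\log\Prob(Z_r^\infty\ge ar^\alpha)\le-c\alpha e .
\end{equation}

\medskip
\emph{Lower bound} --- We may assume $c<\infty$. Let $k:=\lceil\log(2r^\alpha)\rceil$, and let $u$ be a word of length $k$. If the $k$ weights along the path to $u$ are all at least $er$, and if $Z_{r,u}^\infty\ge1/2$, then $Z_r^\infty\ge e^k/2\ge r^\alpha$. By \eqref{eq:tail} and \eqref{eq:lln},
\[
\Prob(Z_r^\infty\ge r^\alpha)\ge\Prob(W\ge er)^k\,\Prob(Z_r^\infty\ge1/2)=e^{-(c\alpha e+o(1))r\log r}.
\]
By \eqref{eq:VLupper} with $\alpha+1/2$ in place of $\alpha$, it follows that
\[
p_r:=\Prob\bigl(r^\alpha\le Z_r^\infty<r^{\alpha+1/2}\bigr)\ge e^{-(c\alpha e+o(1))r\log r}.
\]

One more generation now moves the mass into any prescribed window, at negligible cost. Let $0<a<b$, and choose $\varepsilon>0$ with $(1+\varepsilon)a<b$. By \eqref{eq:rec},
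\[
Z_r^\infty=\frac{W_1Z_{r,1}^\infty}r+U_r,
\]
where $W_1$, $Z_{r,1}^\infty$ and $U_r\ge0$ are independent. Since $\E[U_r]\le1$, we have $\Prob(U_r\le2)\ge1/2$. Condition on $Z_{r,1}^\infty=z\in[r^\alpha,r^{\alpha+1/2})$, and put $x:=ar^{1+\alpha}/z\in(ar^{1/2},ar]$. By \eqref{eq:window}, for large $r$ and uniformly in $z$,
\[
\Prob\bigl(x\le W_1<(1+\varepsilon)x\bigr)\ge e^{-2cx}\ge e^{-2car}.
\]
If this event occurs and $U_r\le2$, then $ar^\alpha\le Z_r^\infty<(1+\varepsilon)ar^\alpha+2<br^\alpha$ for large $r$. Therefore
\[
\Prob(a\le r^{-\alpha}Z_r^\infty<b)\ge\tfrac12\,e^{-2car}p_r\ge e^{-(c\alpha e+o(1))r\log r},
\]
which completes the proof.

\appendix

\section{Standard facts on large deviations}\label{app}

Let $v_r\to\infty$. A sequence $(X_r)_r$ obeys the LDP with speed $v_r$ and lower semicontinuous rate function $I$ if
\[
\limsup_{r\to\infty}\frac1{v_r}\log\Prob(X_r\in F)\le-\inf_FI
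\qquad\text{and}\qquad
\liminf_{r\to\infty}\frac1{v_r}\log\Prob(X_r\in O)\ge-\inf_OI
\]
for all closed sets $F$ and open sets $O$. The rate function is \emph{good} if its level sets are compact. The sequence is \emph{exponentially tight} if, for every $L$, some compact set $K$ satisfies $\limsup_rv_r^{-1}\log\Prob(X_r\notin K)\le-L$. We use the following results from \cite{DZ}.

\begin{enumerate}
\item[(A1)] \emph{Independent sums} (Theorem 2.2.3, Lemma 2.2.20 and Theorem 3.7.1). Suppose that $\Lambda$ is finite near $0$. Then the empirical mean $Z_r^1$ obeys the LDP with speed $r$ and good rate function $\Lambda^*$. For $0<\alpha<1/2$, $r^\alpha(Z_r^1-1)$ obeys the LDP with speed $r^{1-2\alpha}$ and good rate function $J$. (The case of constant $W$ is trivial.)

\item[(A2)] \emph{Exponential equivalence} (Theorem 4.2.13). Suppose that $(X_r)_r$ obeys an LDP with a good rate function, and that $v_r^{-1}\log\Prob(|X_r'-X_r|>\delta)\to-\infty$ for all $\delta>0$. Then $(X_r')_r$ obeys the same LDP.

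\item[(A3)] \emph{From balls to closed sets} (the covering argument of Theorem 4.1.11, with Lemma 1.2.18). Suppose that $(X_r)_r$ is exponentially tight in $\R_+^d$, and that for all $x\in\R_+^d$,
\[
\lim_{\delta\to0}\limsup_{r\to\infty}\frac1{v_r}\log\Prob(|X_r-x|\le\delta)\le-G(x).
\]
Then the upper bound with rate $G$ holds for every closed set.

\item[(A4)] \emph{Exponentially good approximations} (Theorem 4.2.16(a), with Lemma 1.2.18). Suppose that $(X_r^m)_r$ obeys the LDP with rate function $I_m$ for each $m$, that $(X_r)_r$ is exponentially tight, and that for all $\delta>0$,
\[
\lim_{m\to\infty}\limsup_{r\to\infty}\frac1{v_r}\log\Prob(|X_r-X_r^m|>\delta)=-\infty .
\]
Then $(X_r)_r$ obeys the LDP with the good rate function
\[
a\longmapsto\sup_{\delta>0}\,\liminf_{m\to\infty}\,\inf_{|b-a|<\delta}I_m(b).
\]
\end{enumerate}

\begin{lem}\label{lem:tails}
Let $X_r\ge0$ tend to $0$ in probability. Let $I$ be lower semicontinuous, infinite on $(-\infty,0)$ and nondecreasing on $[0,\infty)$, with $I(0)=0$. Suppose that, for all $0<a<b$,
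\[
\limsup_{r\to\infty}\frac1{v_r}\log\Prob(X_r\ge a)\le-I(a)\le\liminf_{r\to\infty}\frac1{v_r}\log\Prob(a\le X_r<b).
\]
Then $(X_r)_r$ obeys the LDP with speed $v_r$ and rate function $I$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:tails}]
Let $F$ be closed. The upper bound is trivial if $0\in F$ or $F\cap\R_+=\emptyset$. Otherwise $a:=\min(F\cap\R_+)$ is positive, $\Prob(X_r\in F)\le\Prob(X_r\ge a)$, and $I(a)=\inf_FI$. An open set containing $0$ has probability tending to $1$. An open set containing $a>0$ contains an interval $[a,b)$. This gives the lower bound.
\end{proof}

\end{document}
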